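# Global Renormalization Group Flow of the Weakly Disordered Ferromagnet with Broken Replica Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the renormalization group (RG) flow of the weakly disordered $p$-component ferromagnet, $1\le p<4$, in dimension $D=4-\epsilon$, for an arbitrary Parisi coupling function. The full one-loop equations are integrated in closed form, which gives a necessary and sufficient condition for runaway and the exact scale at which it occurs. We then classify the weakly coupled trajectories at every finite loop order. Their fate is decided by a conserved number $x_0$, the left end of the top plateau of the Parisi function. Generic trajectories leave the weak coupling region at a scale of order $u^{-\nu/\alpha}$, where $u$ is the strength of the disorder and $\alpha,\nu$ are the pure exponents. This corrects the estimate $\exp(1/u)$ of Dotsenko and Feldman. Trajectories with $x_0$ below, or slightly above, the one-loop threshold converge to one-step fixed points. In particular, contrary to the earlier conclusion, replica symmetry breaking does not always drive the Ising system to strong coupling.

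## 1. Introduction

Weak quenched disorder changes the critical behaviour of a ferromagnet when the specific heat exponent $\alpha$ of the pure system is positive [1]. For disorder of strength $u$ the change sets in at the length and reduced temperature

$$R_u\sim u^{-\nu/\alpha},\qquad \tau_u\sim u^{1/\alpha}. \tag{1.1}$$

The usual model is the Hamiltonian

$$H=\int d^Dx\left[\tfrac12(\nabla\phi)^2+\tfrac12(\tau-\delta\tau(x))\phi^2+\tfrac14 g(\phi^2)^2\right] \tag{1.2}$$

for a $p$-component field, with Gaussian white noise $\delta\tau$. In $D=4-\epsilon$ the replica symmetric (RS) theory gives a new fixed point. Its couplings are of order $\epsilon$ for $1<p<4$ [2] and of order $\sqrt\epsilon$ for $p=1$ [3].

Dotsenko, Harris, Sherrington and Stinchcombe [4] argued that the many local minima of (1.2) may generate couplings with replica symmetry breaking (RSB) of the Parisi form [5]. At one loop they found the RS fixed point to be unstable. They also found fixed points with one step at a position $x_0<x_c$, where

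$$x_c=\frac{16(p-1)}{p(p+8)} . \tag{1.3}$$

They observed numerically that several steps merge into one, and left open whether higher loops stabilize the flow for $x_0>x_c$.

Dotsenko and Feldman [6] studied general Parisi functions through an asymptotic solution of a truncated one-loop equation. They concluded that there is no stable fixed point and that strong coupling is reached at $R_*\sim\exp(1/u)$, far beyond $R_u$. For $p=1$ they concluded that every RSB perturbation leads to strong coupling, even when two-loop terms are included.

Later work concentrated on fixed points and their linear stability [7–10]. Resummed two-loop calculations in $D=3$ reported a stable RS fixed point for $p=1$, together with unstable one-step fixed points [8, 9]. Closer to $D=4$ the same method was reported to agree with [6], including the absence of critical behaviour for $p=1$ [10]. The line (1.3) is also known as the degeneracy line of the two-coupling $mn$-vector model [11]. To our knowledge the global flow of a general Parisi function has not been solved at one loop, or controlled at any higher order.

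In Section 2 we solve the full one-loop equations exactly. In Section 3 we classify the trajectories at any loop order and show that the strong coupling scale is of order $R_u$. Section 4 gives the consequences for observables. Section 5 treats the neighbourhood of $x_c$ and the Ising case, and Section 6 discusses what remains open. The proofs are in the Appendices.

## 2. Exact Solution of the One-Loop Renormalization Group Equations

Throughout, $1\le p<4$. The replicated Hamiltonian contains the interaction $\frac14\sum_{a,b}g_{ab}\phi_a^2\phi_b^2$. As in [6], we measure $g_{ab}$ in units of $8\pi^2$. In the limit $n\to0$ it is described by its diagonal element $\tilde g$ and its off-diagonal elements $-g(x)$.

By a *Parisi function* we mean a nonnegative, nondecreasing, left-continuous function $g$ on $(0,1]$ with $0<g(1)<\infty$. It may have any combination of jumps and continuous parts. We write

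$$g_1=g(1),\qquad \bar g=\int_0^1 g\,dx,\qquad x_0=\inf\{x:\ g(x)=g_1\}. \tag{2.1}$$

Thus $x_0=0$ in the RS case, and $x_0=1$ if there is no plateau at the top.

Let $\xi=\ln R$, and let a dot denote $d/d\xi$. The one-loop equations [4, 6] are

$$\dot g(x)=h\,g(x)+4g(x)^2-p\int_0^x[g(x)-g(y)]^2dy, \tag{2.2}$$

$$\dot{\tilde g}=\epsilon\tilde g-(8+p)\tilde g^2+p\,\overline{g^2}, \tag{2.3}$$

where $h=\epsilon-(4+2p)\tilde g-2p\bar g$.

Introduce the linear combinations

$$W(x)=(Lg)(x)\equiv(4-px)g(x)+p\int_0^xg(y)\,dy,\qquad \tilde W=p\bar g-(4-p)\tilde g. \tag{2.4}$$

Up to normalization, $W$ is the variable used in Appendix A of [6]. There $g$ was smooth and the terms containing $\epsilon$ and $\tilde g$ were dropped. The new observation is that $\tilde W$ obeys the same equation as $W(x)$, which makes the full system integrable. For the two-coupling cubic model, an exact one-loop integration goes back to Rudnick [12].

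Define

$$q=\frac{8+p}{4-p}\ge3,\qquad d\mu(x)=\frac{12p\,dx}{(4-px)^2},\qquad \kappa_0=\mu((x_0,1]).$$

Direct integration gives

$$1-\kappa_0=\frac{pq\,(x_0-x_c)}{4-px_0}. \tag{2.5}$$

Let $w(x)$ and $\tilde w$ be the initial values of $W(x)$ and $\tilde W$, and let $w_1=w(1)$. For $0\le s<1/w_1$ put

$$J(s)=(1-s\tilde w)^{q-1}\exp\left\{-\int_0^1\ln[1-sw(x)]\,d\mu(x)\right\},\qquad t(s)=\int_0^sJ(s')\,ds', \tag{2.6}$$

and let $t_*=t(1/w_1)\le\infty$.

**Theorem 1.** *Let $\epsilon$ be real, and start from any Parisi function and any $\tilde g>-g_1$. Formulas at $\epsilon=0$ are understood as limits.*

*(i) The solution of (2.2), (2.3) is*

$$W(x)=\frac{e^{\epsilon\xi}}{J(s)}\,\frac{w(x)}{1-sw(x)},\qquad \tilde W=\frac{e^{\epsilon\xi}}{J(s)}\,\frac{\tilde w}{1-s\tilde w},\qquad \frac{e^{\epsilon\xi}-1}{\epsilon}=t(s). \tag{2.7}$$

*(ii) One has $t_*<\infty$ if and only if $x_0>x_c$. The solution diverges at a finite scale if and only if $x_0>x_c$ and $1+\epsilon t_*>0$. In that case*

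$$R_*=e^{\xi_*}=(1+\epsilon t_*)^{1/\epsilon},\qquad \lim_{\xi\to\xi_*}(\xi_*-\xi)\,g_1=\frac1{pq\,(x_0-x_c)}. \tag{2.8}$$

*(iii) Start from $g=u\gamma(x)$ and $\tilde g=\tilde g_0>0$, where $\gamma$ is a fixed Parisi function with $x_0>x_c$. Put $\omega=L\gamma$. As $u\to0$,*

$$u^q\,t_*\to\frac{[(4-p)\tilde g_0]^{q-1}}{\omega(1)^{q}}\int_0^1 dz\,z^{q-1}\exp\left\{-\int_0^1\ln\left[1-z\frac{\omega(x)}{\omega(1)}\right]d\mu(x)\right\}\in(0,\infty). \tag{2.9}$$

The proof is in Appendix A.

At one loop $\alpha/\nu=\epsilon/q$. For every $\epsilon>0$, equations (2.8) and (2.9) therefore give $R_*\simeq{\rm const}\cdot u^{-\nu/\alpha}$, with an explicit constant. At $\epsilon=0$ they give $\ln R_*\propto u^{-q}$. The law $\ln R_*\propto1/u$ of [6] is recovered when $\epsilon=0$ and $\tilde g_0$ is itself proportional to $u$. Above four dimensions, the threshold for runaway anticipated in [6] is exactly $|\epsilon|t_*=1$.

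For a one-step function, [6] has the coefficient $4-2p+px_0$ in place of $pq(x_0-x_c)$ in (2.8). The two agree only at $x_0=1$. For $x_0<1$ the coupling $\tilde g$ diverges as fast as $g_1$ and cannot be dropped.

## 3. Replica Symmetry Breaking at Any Loop Order

The one-loop solution is not conclusive by itself. Higher loops spoil the integration above, and near $x_0=x_c$ they compete with the one-loop terms.

We therefore fix a loop order $\ell\ge2$ and consider the RG equations of the minimal subtraction scheme through that order. The size of the couplings is measured by

$$V=W(1)-\tilde W=(4-p)(\tilde g+g_1). \tag{3.1}$$

For a small constant $\delta$, independent of $u$ and $\epsilon$, let $\xi_\delta\le\infty$ be the first scale at which $V=\delta$. Then $R_\delta=e^{\xi_\delta}$ is the length at which the system leaves the weak coupling region.

**Theorem 2.** *There are constants $\Lambda>1$ and $0<\delta_0<(1-x_c)/\Lambda$, depending only on $p$ and $\ell$, with the following properties. Let $0<\delta\le\delta_0$ and $0<\epsilon\le(\delta/\Lambda)^2$. Start from any Parisi function and any $\tilde g\ge0$ with $V(0)<\delta$.*

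*(i) The function $g$ remains a Parisi function and $x_0$ is conserved. If $\xi_\delta=\infty$, then $g(x)/g_1\to0$ for every $x<x_0$. Every fixed point with $|\tilde g|,g_1\le\delta_0$ has $g=0$ for $x<x_0$ and $g=g_1$ for $x>x_0$.*

*(ii) If $x_0-x_c\ge\Lambda\delta$, then $\xi_\delta<\infty$. For such data of the form $g=u\gamma(x)$, $\tilde g=\tilde g_0>0$, there are constants $c_1,c_2>0$, independent of $u$, such that for all small $u$*

$$c_1u^{-\nu/\alpha}\le R_\delta\le c_2u^{-\nu/\alpha}. \tag{3.2}$$

*Here $\nu$ and $\alpha=2-D\nu$ are the exponents of the pure system at the same loop order.*

*(iii) If $x_0-x_c\le\delta/\Lambda$ and $V(0)\le\delta/\Lambda$, then $\xi_\delta=\infty$. The couplings $\tilde g$ and $g(x)$, $x\ne x_0$, converge to a one-step fixed point which depends on the initial data only through $x_0$. Its height $g_*>0$ satisfies*

$$\epsilon+pq\,(x_0-x_c)\,g_*=\big[B+O(|x_0-x_c|+g_*)\big]\,g_*^2,\qquad B=\frac{18(7p^2+40p+112)}{(p+8)^2}. \tag{3.3}$$

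The proof is in Appendices B and C. Beyond two loops it uses only the structure of the replica sums, and not the values of the diagrams.

Part (i) excludes multi-step and continuous fixed points at weak coupling. It also proves the merging of steps seen numerically in [4, 6].

The hypothesis of part (ii) holds whenever $g(x_c+\Lambda\delta)<g_1$. Such functions form an open and dense set in the uniform norm, since adding an arbitrarily small positive multiple of $x$ to $g$ makes $x_0=1$. Hence none of the fixed points in part (iii) is stable against general RSB perturbations. This qualitative conclusion of [6] thus holds at every loop order, including for $p=1$, but with the scale (3.2).

Part (iii) describes the basins of attraction. They are infinite-dimensional and contain continuous Parisi functions with a sufficiently long top plateau.

The interval between the hypotheses of (ii) and (iii) reflects only the freedom in choosing $\delta$. Suppose $0<x_0-x_c\le\delta_0/\Lambda$, and take $\epsilon$ and $V(0)$ small enough. Applying the two parts with different values of $\delta$ gives

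$$(x_0-x_c)/\Lambda\le\sup_\xi V\le\Lambda\,(x_0-x_c). \tag{3.4}$$

So the sharp one-loop threshold becomes a crossover, across which the coupling reached grows in proportion to $x_0-x_c$.

## 4. Scaling and Correlation Functions

### 4.1 Temperature Scales

Let $\tau_*$ be the reduced temperature for which the renormalized mass reaches unity at the scale $R_\delta$. In the setting of (3.2), Appendix C gives

$$c_1'\,u^{1/\alpha}\le\tau_*\le c_2'\,u^{1/\alpha}. \tag{4.1}$$

This replaces the estimate $\tau_*\sim\exp(-{\rm const}/u)$ of [6]. The ratio $\tau_u/\tau_*$ depends on $\epsilon$ and on the shape $\gamma$, and it may be large. It stays bounded, however, as $u\to0$.

### 4.2 Correlation Functions

At one loop the spin-glass type correlation function is [6]

$$K(x;R)=R^{-2(D-2)}\exp\left\{4\int_0^{\ln R}g(x)\,d\xi\right\}.$$

By (2.7), $W\,d\xi=w\,ds/(1-sw)$. For every Parisi function we therefore obtain

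$$K(x;R)=R^{-2(D-2)}\exp\left\{-4\,L^{-1}[\ln(1-sw)](x)\right\},\qquad R^\epsilon=1+\epsilon t(s), \tag{4.2}$$

where $L^{-1}$ is given in (A.1).

### 4.3 Specific Heat

In our notation, the one-loop expressions of [6] for the mass and for the singular part $\mathcal C$ of the specific heat read

$$\frac{d\ln\tau}{d\xi}=2+\frac{h-\epsilon}{2},\qquad \mathcal C=\int_0^{\ln R_c}d\xi\,\exp\int_0^\xi h\,d\xi' .$$

The correlation length $R_c$ is the scale at which $\tau=1$. Equation (A.4) below gives $\exp\int_0^\xi h\,d\xi'=e^{\epsilon\xi}/J=\dot s$. Thus the parameter $s$ of the exact solution is the specific heat itself, and for the bare reduced temperature $\tau_0$,

$$R_c=[1+\epsilon\,t(\mathcal C)]^{1/\epsilon},\qquad \tau_0=R_c^{-2}J(\mathcal C)^{1/2}. \tag{4.3}$$

These equations give the whole one-loop crossover in parametric form. In particular $\mathcal C<1/w_1$, whether or not the flow runs away. Equations (4.2) and (4.3) describe the system only while the couplings are small.

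## 5. The Borderline $x_0\simeq x_c$ and the Ising Case

For fixed $x_0<x_c$ and $\epsilon\to0$, equation (3.3) gives the fixed point $g_*\simeq\epsilon/[pq(x_c-x_0)]$ of [4]. Since $B>0$, its pole at $x_c$ is removed. For $x_0$ near $x_c$,

$$g_*=\frac{pq(x_0-x_c)+\sqrt{p^2q^2(x_0-x_c)^2+4B\epsilon}}{2B}\,\Big[1+O(|x_0-x_c|+\sqrt\epsilon)\Big]. \tag{5.1}$$

The line of fixed points thus continues past $x_c$, over an interval whose length does not depend on $\epsilon$. On that interval higher loops do stabilize the flow, which answers there the question raised in [4].

For $x_0>x_c$ the height $g_*$ does not vanish as $\epsilon\to0$. Solutions of the $mn$-vector model with this property were set aside in [11]. Here they are controlled by the small parameter $x_0-x_c$, as in the mechanism of Banks and Zaks [13], and Theorem 2 shows that weakly coupled trajectories actually reach them.

For the Ising model $x_c=0$, $q=3$ and $B=106/3$, so

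$$g_*=\frac{9x_0+\sqrt{81x_0^2+1272\,\epsilon}}{212}\,\Big[1+O(x_0+\sqrt\epsilon)\Big]. \tag{5.2}$$

At the fixed point $\tilde W=O(g_*^2)$, by (B.6). The mass equation of Section 4.3 then gives the correlation length exponent

$$1/\nu_{\rm RSB}=2-2(1-x_0)g_*+O(g_*^2). \tag{5.3}$$

At $x_0=0$ this reduces to the known RS value $\frac12+\frac14\sqrt{6\epsilon/53}+O(\epsilon)$. The RS Ising fixed point [3] is therefore the end of a line of weakly coupled RSB fixed points. The statement of [6] that every RSB perturbation drives the Ising system to strong coupling fails for small $x_0$.

## 6. Discussion

At every loop order near four dimensions, the fate of a weakly coupled trajectory is decided by the conserved number $x_0$. If $x_0$ lies below or slightly above $x_c$, the system has ordinary scaling with exponents that depend on $x_0$. Otherwise it leaves the weak coupling region on the Harris scale (1.1). There is no separate, exponentially large length.

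These results have three limitations.

First, the constants in Theorem 2 depend on the loop order, and $\epsilon$ must be small. We claim nothing about convergence of the loop series or about $D=3$.

Second, the theorem does not describe the flow beyond $V=\delta$. For the scalar model, correlation inequalities exclude an equilibrium spin-glass phase [14].

Third, as in [6], the Parisi couplings are taken as given. Whether the model (1.2) generates them is a separate question. If it generates generic ones with a relative size independent of $u$, then by (4.1) their effects must appear on the same temperature scale as the ordinary effects of disorder.

## Appendix A: Proof of Theorem 1

Put $G(x)=\int_0^xg$ and $G_2(x)=\int_0^xg^2$. Almost everywhere, $W=(4-px)^2\,[G/(4-px)]'$. Integrating and using (2.4) gives

$$g(x)=(L^{-1}W)(x)=\frac{W(x)}{4-px}-\frac1{12}\int_0^xW\,d\mu,\qquad \bar g=\frac{4-p}{12p}\int_0^1W\,d\mu. \tag{A.1}$$

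For any bounded function $F$,

$$(LF)(1)-(LF)(x)=(4-px)[F(1)-F(x)]-p\int_x^1[F(1)-F(y)]\,dy. \tag{A.2}$$

Write $W_1=W(1)$. For a Parisi function, $W(x)$ lies between $(4-p)g(x)$ and $4g(x)$. By (A.2), $W_1-W(x)$ lies between $(4-p)[g_1-g(x)]$ and $4[g_1-g(x)]$. In particular $0\le w(x)\le w_1$, and $w(x)=w_1$ exactly where $g(x)=g_1$. Also $\tilde w<w_1$ by (3.1), so (2.6) is well defined.

**Part (i).** Write (2.2) as $\dot g=hg+U$, where

$$U=(4-px)g^2+2pgG-pG_2.$$

Since $\int_0^xdz\int_0^z[g(z)-g(y)]^2dy=xG_2-G^2$, we have

$$\int_0^xU=(4-px)G_2+pG^2.$$

Hence $LU=[(4-px)g+pG]^2=W^2$. Taking $x=1$ in the last display, and rewriting (2.3), we also get

$$\dot{\bar g}=h\bar g+(4-p)\overline{g^2}+p\bar g^2,\qquad \dot{\tilde g}=h\tilde g-(4-p)\tilde g^2+2p\bar g\tilde g+p\,\overline{g^2}.$$

The terms $\overline{g^2}$ cancel in $p\dot{\bar g}-(4-p)\dot{\tilde g}$, which equals $h\tilde W+\tilde W^2$. Using (A.1) to express $h$, the system becomes

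$$\dot W=(h+W)W,\qquad \dot{\tilde W}=(h+\tilde W)\tilde W,\qquad h=\epsilon+(q-1)\tilde W-\int_0^1W\,d\mu. \tag{A.3}$$

For the functions (2.7) we have

$$\dot s=\frac{e^{\epsilon\xi}}{J},\qquad \frac{d\ln J}{d\xi}=-(q-1)\tilde W+\int_0^1 W\,d\mu=\epsilon-h. \tag{A.4}$$

Differentiating (2.7) now gives (A.3). The initial values agree. The solution is unique because the right side of (A.3) is locally Lipschitz in the uniform norm.

**Part (ii).** The ratio $\ln(1-sw(x))/\ln(1-sw_1)$ lies in $[0,1]$. It equals 1 for $x>x_0$, and it tends to 0 as $s\to1/w_1$ for $x<x_0$. By dominated convergence,

$$J(s)=(1-sw_1)^{-\kappa_0+o(1)}.$$

Moreover $J(s)\ge c\,(1-sw_1)^{-\kappa_0}$ with $c>0$. Therefore $t_*<\infty$ exactly when $\kappa_0<1$, which by (2.5) means $x_0>x_c$.

If $t_*=\infty$ or $1+\epsilon t_*\le0$, then (2.7) defines $s<1/w_1$ for every finite $\xi$, and the solution is global. Otherwise $s$ reaches $1/w_1$ at the scale (2.8), and $W_1=(1-sw_1)^{\kappa_0-1+o(1)}\to\infty$.

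In the latter case (2.7) shows that $\tilde W/W_1\to0$, and that $W/W_1$ tends to the indicator of $(x_0,1]$ almost everywhere. By (A.3) and (A.1),

$$\frac{d}{d\xi}\frac1{W_1}\to-(1-\kappa_0),\qquad \frac{g_1}{W_1}\to\frac1{4-px_0}.$$

Together with (2.5), this gives the limit in (2.8).

**Part (iii).** Substitute $s=z/[u\,\omega(1)]$ in (2.6). As $u\to0$,

$$u\,\omega(1)(1-s\tilde w)\to(4-p)\tilde g_0z$$

uniformly for $z\in[0,1]$. The exponential factor does not depend on $u$, and it is integrable by part (ii). This gives (2.9). ∎

## Appendix B: The Structure of the Higher Loops

In Appendices B and C, the constants $C$ and those implied by $O(\cdot)$ depend only on $p$ and $\ell$, unless stated otherwise.

### B.1 Replica sums

Draw each interaction vertex as an edge $g_{ab}$ joining two $O(p)$ index lines. Each index line carries one replica index. Shrinking the index lines to points turns a four-point diagram into a connected multigraph, with two marked points for the two open lines.

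Thus $\dot g_{ab}-\epsilon g_{ab}$ is a finite linear combination of graph sums, with coefficients depending only on $p$. In each sum the marked points carry $a$ and $b$, the other indices are summed, and every edge gives one matrix element. Terms with two or more loops have at least three edges.

Let $\mathcal B$ be the Banach space of uniform limits of left-continuous step functions on $(0,1]$. It contains every Parisi function $g$, as the limit of $\lceil jg\rceil/j$ for $j\to\infty$. We write $\|\cdot\|_1$ for the $L^1$ norm.

**Lemma.** *At $n=0$ each graph sum is a linear combination of terms $\tilde g^{\,j}E_k[g]$. Here $j+k$ is the number of edges, the coefficients depend only on the graph, and $E_k$ is a continuous homogeneous polynomial of degree $k$ on $\mathcal B$. For off-diagonal elements, $k\ge1$ and $E_1[g](x)=g(x)$. Moreover:*

*(a) If $|g|,|g^\circ|\le m$, then*

$$|E_k[g](x)-E_k[g^\circ](x)|\le km^{k-1}\big(|g(x)-g^\circ(x)|+\|g-g^\circ\|_1\big). \tag{B.1}$$

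*For diagonal elements the first term on the right is absent.*

*(b) For a Parisi function and $x<y$,*

$$|E_k(x)|\le g_1^{k-1}g(x),\qquad |E_k(y)-E_k(x)|\le4k\,g_1^{k-1}[g(y)-g(x)]. \tag{B.2}$$

*Proof.* We use the probabilistic reading of replica sums that is familiar from spin-glass theory [5, 15].

Take a Parisi matrix with nested blocks of sizes $n=m_0,m_1,\dots,m_{I+1}=1$. Two distinct replicas have *level* $i$ if the smallest block containing both has size $m_i$. Graph sums are polynomials in the $m_i$. They are continued to $0=m_0<m_1<\dots<m_{I+1}=1$, and level $i$ then corresponds to $x\in(m_i,m_{i+1}]$. Inserting a redundant level does not change the matrix, so it does not change these polynomials.

Split a graph sum according to which indices coincide. Edges between equal indices give the factor $\tilde g^{\,j}$. If $a\ne b$, connectedness forces at least one other edge. If there is exactly one, then all indices equal $a$ or $b$, and that edge gives $-g(x)$.

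Now sum over the distinct indices one at a time. Suppose $d\ge1$ distinct replicas have been placed. The levels of a new replica relative to them are determined by the smallest block that contains it and at least one old replica. If this block has size $m_i$, and the old replicas occupy $e\ge1$ of its sub-blocks, there are $m_i-e\,m_{i+1}$ choices. Summed over all occupied blocks, these numbers telescope to $n-d$.

After continuation each of these numbers is negative, and their sum is $-d$. The sum over the new replica is therefore $-d$ times an average with respect to a probability law. It follows that each term is a constant times $\tilde g^{\,j}E_k$, where

$$E_k[g]=\mathbb E\,[\,g(x_1)\cdots g(x_k)\,]$$

and $x_1,\dots,x_k$ are the random levels of the off-diagonal edges.

Fix one old replica. The number of new replicas at level $i$ from it is $m_i-m_{i+1}-d_i$, where $d_i$ counts the other old replicas at that level from it. This level therefore has probability $(m_{i+1}-m_i+d_i)/d$. By induction, the law of each of $x_1,\dots,x_k$ is a mixture of Lebesgue measure and the point mass at the level $x$ of the marked pair. For a diagonal element it is Lebesgue measure.

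Replacing the factors one by one gives (B.1) for step functions. The bound does not depend on the number of steps, so $E_k$ and (B.1) extend to $\mathcal B$.

Every path between the marked points contains an edge whose level is at most that of the marked pair. This gives the first inequality in (B.2).

For the second, put

$$g^\circ=\min(g,g(x))+(g-g(y))_+ .$$

This function is constant on $[x,y]$, and so are its step approximations $\lceil jg^\circ\rceil/j$. Hence $E_k[g^\circ](x)=E_k[g^\circ](y)$. Since $0\le g-g^\circ\le g(y)-g(x)$, applying (B.1) at $x$ and at $y$ completes the proof. ∎

By the Lemma, the RG equations have a locally Lipschitz right side on $\mathbb R\times\mathcal B$. They therefore have a unique solution, which continues as long as it stays bounded.

On a bounded set of couplings, (B.2) gives

$$|\dot g(x)|\le{\rm const}\cdot g(x),\qquad |\dot g(y)-\dot g(x)|\le{\rm const}\cdot[g(y)-g(x)].$$

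An Euler step of length $\Delta$ thus multiplies $g(x)$ and $g(y)-g(x)$ by factors $1+O(\Delta)$. Letting $\Delta\to0$, we see that each of these quantities stays zero if it starts at zero, and stays positive otherwise. Hence $g$ remains a Parisi function and $x_0$ is conserved.

### B.2 Reduced equations

Let $M=\max(|\tilde g|,g_1)\le1$. The terms of $\dot g(x)$ with two or more loops have the form $f(\tilde g)g(x)+S(x)$. Here $f=O(\tilde g^2)$ is a polynomial, and $S$ collects the terms with $k\ge2$. Thus

$$\dot W=(h+f+W)W+LS.$$

Equations (B.2) and (A.2), with the bounds stated after (A.2), give

$$|LS(x)|\le CMW_1W(x),\qquad |LS(1)-LS(x)|\le CMW_1[W_1-W(x)]. \tag{B.3}$$

Define

$$\rho(x)=\frac{W(x)}{W_1},\qquad \kappa=\int_0^1\rho\,d\mu,\qquad r=\frac{W_1}{V},\qquad Y=Vr^q. \tag{B.4}$$

Then

$$\dot\rho=-W_1\rho(1-\rho)+\frac{LS(x)-\rho\,LS(1)}{W_1}.$$

By (B.3), the last term is bounded both by $CMW_1\rho$ and by $CMW_1(1-\rho)$. Since $\min(\rho,1-\rho)\le2\rho(1-\rho)$,

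$$\dot\rho=-W_1\,\rho(1-\rho)\,[1+O(M)]. \tag{B.5}$$

Put $r_m=4/(4-p)\ge4/3$. Data with $\tilde g\ge0$ have $r\le r_m$. Conversely, $0<r\le r_m$ implies $M\le CV$. In this region (A.3), together with $\tilde W=-V(1-r)$, gives

$$\frac{d\ln r}{d\xi}=V(1-r)+V^2P_r, \tag{B.6}$$

$$\frac{d\ln V}{d\xi}=\epsilon-qV(1-r)+(1-\kappa)rV+V^2P_V, \tag{B.7}$$

$$\frac{d\ln Y}{d\xi}=\epsilon+(1-\kappa)rV+V^2P_Y,\qquad P_Y=P_V+qP_r. \tag{B.8}$$

The functions $P_r,P_V,P_Y$ contain the higher loops. They are polynomials in $r$ and $V$, whose coefficients are bounded and are Lipschitz in $\rho$ for the $L^1$ norm. To see this, substitute

$$g=rV\,L^{-1}\rho,\qquad g_1=rV\left[\frac1{4-p}-\frac\kappa{12}\right],\qquad \tilde g=\frac V{4-p}-g_1$$

into the Lemma and use (B.1). Division by $W_1=rV$ is harmless because every off-diagonal term has $k\ge1$. At $r=0$ the three polynomials do not depend on $\rho$.

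### B.3 The two-loop coefficient

We need one value of $P_Y$. Let $\chi_y$ denote the indicator of $(y,1]$. If $g=g_1\chi_{x_0}$, the coupling matrix is block diagonal, and each block is an $mn$-vector model with $m=p$ and $n=x_0$.

Put $N=px_0$ and $v=\tilde g+g_1$. In our normalization the known two-loop equations of that model [16] are

$$\frac{d\ln g_1}{d\xi}=\epsilon+(N+8)g_1-2(p+2)v+3(3N+14)g_1^2-22(p+2)g_1v+5(p+2)v^2,$$

$$\frac{d\ln v}{d\xi}=\epsilon+12g_1-(p+8)v+(5N+82)g_1^2-2(11p+58)g_1v+3(3p+14)v^2.$$

Here $W=(4-N)g_1\chi_{x_0}$, so $Y$ is a constant multiple of $g_1^q\,v^{1-q}$.

Set $x_0=x_c$ and $r=1$, and write $z=p+8$. Then $N=16-144/z$ and $v=12g_1/z$. The two-loop terms of the two equations become $g_1^2$ times, respectively,

$$-78+\frac{1008}z-\frac{4320}{z^2}\qquad\text{and}\qquad -102+\frac{1296}z-\frac{4320}{z^2}.$$

The first minus the second is $-24/q$. Their combination with weights $q$ and $1-q$ is therefore $-126+1296/z-4320/z^2=-B$, with $B$ as in (3.3). Thus

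$$P_Y(r=1,V=0;\ \rho=\chi_{x_c})=-B',\qquad B'=\frac{B}{(4-px_c)^2}>0. \tag{B.9}$$

## Appendix C: Proof of Theorem 2

We choose first a small constant $\eta$ (in Step 4), then $\Lambda$ large, and then $\delta_0$ small. All estimates refer to $\xi\le\xi_\delta$.

**Step 1: general bounds and part (i).** By (B.6), $\dot r<0$ at $r=r_m$, so $r\le r_m$ throughout. By (B.7), $d\ln V/d\xi\ge\epsilon-CV$, so

$$V\ge V_{\min}\equiv\min(V(0),\epsilon/C)>0.$$

When $r\le\frac12$, equations (B.6) and (B.7), with $q\ge3$ and $\kappa\ge0$, give

$$\frac{d\ln r}{d\xi}\ge\frac V4,\qquad \frac{d\ln V}{d\xi}\le\epsilon-\frac V2. \tag{C.1}$$

During this stage $V\le\max(V(0),2\epsilon)<\delta$. Hence $r$ reaches $\frac12$ at a finite scale $\xi_1<\xi_\delta$, and $r\ge\frac12$ afterwards. If $r(0)\ge\frac12$ we put $\xi_1=0$.

By (B.5), $\rho(x)$ never increases. For $\xi\ge\xi_1$ we have $W_1\ge V_{\min}/2$, and so for $x<x_0$

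$$\frac{\rho(x;\xi)}{1-\rho(x;\xi)}\le\frac{\rho(x;0)}{1-\rho(x;0)}\,e^{-V_{\min}(\xi-\xi_1)/4}. \tag{C.2}$$

If $\xi_\delta=\infty$, it follows that $\rho\to\chi_{x_0}$ for $x\neq x_0$, and hence in $L^1$. Also $g(x)/g_1\le r_m\rho(x)\to0$ for $x<x_0$.

At a fixed point with $M\le\delta_0$, equation (B.5) forces $\rho(x)\in\{0,1\}$. This means that $g(x)\in\{0,g_1\}$ for every $x$. The conservation of $x_0$ was shown in Appendix B.1, so part (i) is proved.

**Step 2: escape.** Put $\theta=(1-\kappa_0)_+$. By (2.5),

$$\tfrac34(x_0-x_c)_+\le\theta\le C(x_0-x_c)_+.$$

Assume $x_0-x_c\ge\Lambda\delta$. By (C.2) and dominated convergence, there is $\xi_2\ge\xi_1$ such that $1-\kappa\ge\theta/2$ for $\xi_2\le\xi\le\xi_\delta$. The difference $\xi_2-\xi_1$ depends only on the initial $\rho$ and on a lower bound for $V_{\min}$. On this range, for $\Lambda$ large,

$$\frac{d\ln Y}{d\xi}\ge\epsilon+\frac{\theta V}{4}-CV^2\ge\epsilon .$$

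But $2^{-q}V_{\min}\le Y\le r_m^q\delta$. Therefore

$$\xi_\delta\le\xi_2+\frac1\epsilon\ln\frac{(2r_m)^q\delta}{V_{\min}}<\infty. \tag{C.3}$$

**Step 3: the scale.** In this step constants may depend on everything except $u$. For $g=u\gamma$ the initial $\rho$ does not depend on $u$. As $u\to0$, $V_{\min}$ stays bounded away from zero and $r(0)/u$ has a positive limit. By Step 2, $\xi_\delta-\xi_1=O(1)$.

For $\xi\le\xi_1$, write (B.7) and (B.6) as

$$\frac{d\ln V}{d\xi}=\psi(V)+O(r),\qquad \frac{d\ln r}{d\xi}=\lambda(V)+O(r).$$

Here $\psi=\epsilon-qV+O(V^2)$ and $\lambda=V+O(V^2)$ are the polynomials obtained at $r=0$. On $[0,\delta]$ we have $\psi'\le-1$, and $\psi$ has a single zero $V_{\rm p}$, which is the pure fixed point.

The number $\lambda(V_{\rm p})>0$ is the growth exponent of the coupling of $\phi_a^2\phi_b^2$, $a\ne b$, at that fixed point. The replicas are decoupled there, so order by order this operator has twice the dimension of $\phi^2$. This is the Harris relation $\lambda(V_{\rm p})=2/\nu-D=\alpha/\nu$.

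By (C.1), $\int_0^{\xi_1}r\,d\xi\le2/V_{\min}$. Also, almost everywhere,

$$\frac d{d\xi}|V-V_{\rm p}|\le-V_{\min}|V-V_{\rm p}|+Cr.$$

Integrating this inequality gives

$$\int_0^{\xi_1}\big(r+|V-V_{\rm p}|\big)\,d\xi=O(1). \tag{C.4}$$

Integrating the equation for $\ln r$ now gives $\ln(1/u)=(\alpha/\nu)\xi_1+O(1)$. This proves (3.2) and completes part (ii).

The rate $d\ln\tau/d\xi$ is a combination of diagonal graph sums. By (B.1) it equals $1/\nu+O(r+|V-V_{\rm p}|)$. By (C.4), its integral up to $\xi_\delta$ is $\alpha^{-1}\ln(1/u)+O(1)$, which proves (4.1).

**Step 4: confinement.** Assume the hypotheses of (iii), so that $\theta\le C\delta/\Lambda$. We have $\mu((x_c,1])=1$ by (2.5), and $\rho=1$ on $(x_0,1]$. Therefore

$$\int|\rho-\chi_{x_c}|\,d\mu=\kappa-1+2\int(\chi_{x_c}-\rho)_+\,d\mu\le\kappa-1+2\theta.$$

In particular the right side is nonnegative. By (B.9) and the Lipschitz property of $P_Y$, we can fix $0<\eta\le1/(2q+4)$ so that, for $|r-1|\le\eta$ and $V\le\delta_0$,

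$$P_Y\le-\tfrac12B'+C(\kappa-1+2\theta).$$

In this band (B.8) gives

$$\begin{aligned}\frac{d\ln Y}{d\xi}&\le\epsilon+2\theta rV-(\kappa-1+2\theta)(r-CV)V-\tfrac12B'V^2\\ &\le\epsilon+3\theta V-\tfrac12B'V^2.\end{aligned} \tag{C.5}$$

The last expression is negative when $V>C(\theta+\sqrt\epsilon)$. Moreover, $Y/V$ is bounded above and below in the band.

By (B.6), a trajectory cannot leave the band. Outside it, $r$ moves toward the band with $|d\ln r/d\xi|\ge\eta V/2$. Between $\xi_1$ and the entry into the band we therefore have $\int V\,d\xi\le C$. By (B.7), $d\ln(V+\epsilon)/d\xi\le CV$, so $V+\epsilon$ grows by at most a bounded factor during this passage.

Combining this with (C.1) and (C.5), we find that at all scales

$$V\le C\big(V(0)+\theta+\sqrt\epsilon\big)\le C\delta/\Lambda\le\delta/2 .$$

Hence $\xi_\delta=\infty$.

**Step 5: convergence.** Use the variable $\sigma$ defined by $d\sigma=V\,d\xi$, which tends to infinity with $\xi$. By Step 1, $\rho\to\chi_{x_0}$ in $L^1$. So the equations for $(r,V)$ converge, uniformly on compact sets, to the autonomous system

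$$\frac{dr}{d\sigma}=X\equiv r(1-r+VP_r),\qquad \frac{dV}{d\sigma}=Z\equiv\epsilon-qV(1-r)+(1-\kappa_0)rV+V^2P_V, \tag{C.6}$$

with $P_r$ and $P_V$ evaluated at $\rho=\chi_{x_0}$.

The trajectory eventually stays in the rectangle $|r-1|\le\eta$, $V_{\min}\le V\le\delta$. In this rectangle

$$\partial_rX=1-2r+O(\delta)<0,\qquad \partial_rX+\partial_VZ\le-1+(q+2)\eta+2\theta+C\delta<0.$$

By Bendixson's criterion, (C.6) has no closed orbit there.

Next we locate the equilibria. For $|r-1|\le\eta$ and $0\le V\le\delta$, the equation $X=0$ defines a single smooth curve $r(V)=1+O(V)$, with bounded first and second derivatives. On this curve $Z=\epsilon-\Phi(V)$, where

$$\Phi(V)=(\kappa_0-1)V\,r(V)-V^2P_Y(r(V),V).$$

Since $\int|\chi_{x_0}-\chi_{x_c}|\,d\mu=|\kappa_0-1|$, equation (B.9) gives

$$\Phi'=\kappa_0-1+O(\delta),\qquad \Phi''=2B'+O(|\kappa_0-1|+\delta).$$

There is thus a constant $\eta'>0$ such that $\Phi$ is convex whenever $|\kappa_0-1|\le\eta'$. Otherwise $\kappa_0-1>\eta'$, because $\theta$ is small, and then $\Phi'>0$ throughout.

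In both cases, since $\Phi(0)=0<\epsilon$, the equation $\Phi=\epsilon$ has at most one root in $(0,\delta]$, and $\Phi'>0$ at that root. The Jacobian of (C.6) at the root has determinant $-\Phi'\,\partial_rX>0$ and negative trace. So there is at most one equilibrium, and it is a sink.

Let $\Omega$ be the set of limit points of our trajectory $(r,V)$. For a bounded solution of an asymptotically autonomous system, this set is nonempty and compact, and it consists of complete orbits of the limit system [17].

Take an orbit in $\Omega$. There are no closed orbits, so by the Poincaré–Bendixson theorem its backward limit set contains an equilibrium. That equilibrium must be the sink. A sink belongs to the backward limit set of no orbit other than itself. Hence the sink exists and $\Omega$ consists of this one point.

It follows that $g=rV\,L^{-1}\rho$ converges for $x\ne x_0$ to $g_*\chi_{x_0}$, where $g_*=rV/(4-px_0)$ is evaluated at the sink. The coupling $\tilde g=V/(4-p)-g_1$ converges as well. The system (C.6) depends on the initial data only through $x_0$, and so does the limit.

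Finally, the right side of (B.8) vanishes at the limit. There $(1-\kappa_0)rV=pq(x_0-x_c)g_*$ by (2.5), and $V^2P_Y=-[B+O(|x_0-x_c|+g_*)]g_*^2$ by (B.9). This is (3.3). ∎
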